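\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\bg}{\mathsf{bg}}
\newcommand{\Ocal}{\mathcal{O}}

\title{Approximating the biggest grid minor\\ on planar graphs and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The \textsl{biggest grid number} $\bg(G)$ is the largest $k$ such that the $(k\times k)$-grid is a minor of $G$. It is the standard obstruction to small treewidth and branchwidth. Only constant-factor approximations of it have been known, even on planar graphs, where the complexity of computing it has been open. We prove that computing $\bg$ is \textsf{NP}-hard on planar graphs of maximum degree six, and that $\bg$ has a polynomial-time approximation scheme on every proper minor-closed class. That is, for every graph $H$ and every $\varepsilon>0$, a grid minor of order at least $(1-\varepsilon)\bg(G)$ can be found in polynomial time in every $H$-minor-free graph $G$. The scheme closes the rows and columns of the grid into cycles, guesses their homotopy classes, and routes all of them at once by solving an instance of 2-\textsc{Sat}.
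\end{abstract}

\section{Introduction}

Many graph algorithms rest on an alternative: the input either has a tree-like decomposition of small width or contains a large grid. This is the Grid Theorem of Robertson and Seymour~\cite{RS86}. The decomposition is measured by \textsl{treewidth} or \textsl{branchwidth}. The grid is measured by the \emph{biggest grid number} $\bg(G)$, the maximum $k$ for which the $(k\times k)$-grid $\Gamma_k$ is a minor of $G$. On every proper minor-closed class the three parameters are within constant factors of each other~\cite{RST94,DH08}, and the theory of bidimensionality is built on this fact~\cite{DFHT05}.

\subsection{Algorithms for grid minors}

The three parameters are not equally well understood algorithmically. Seymour and Thomas~\cite{ST94} compute the branchwidth of a planar graph in polynomial time. Thilikos and Wiederrecht~\cite{TWa} asked which minor-closed classes allow an approximation that is better than a constant factor. For branchwidth they obtained an additive approximation, and hence an approximation scheme, on the classes that exclude a toroidal and a projective-planar graph. We study their question for the obstruction.

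\paragraph{Planar graphs.} The planar grid theorem of Robertson, Seymour, and Thomas~\cite{RST94} leads to a $4$-approximation of $\bg$; see Bodlaender, Grigoriev, and Koster~\cite{BGK08}. Gu and Tamaki~\cite{GT11,GT12} lowered the ratio to essentially $3$. This line of work left open whether $\bg$ can be computed in polynomial time on planar graphs.

\paragraph{Excluded minors.} Demaine, Hajiaghayi, and Kawarabayashi~\cite{DHK05} gave a constant-factor approximation on $H$-minor-free graphs. Gorsky, Stamoulis, Thilikos, and Wiederrecht~\cite{GSTW} showed that the factor can be taken linear in the Euler genus of $H$.

These results compare $\bg$ with a width parameter. The ratio between the two varies from graph to graph, so such a comparison cannot give an approximation scheme.

\subsection{Approximating the biggest grid}

Our main result is that every ratio is attainable, for every excluded minor.

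\begin{theorem}\label{ptas}
For every graph $H$ and every $\varepsilon\in(0,1)$, there is an algorithm that, given an $n$-vertex $H$-minor-free graph $G$, outputs a minor model of $\Gamma_k$ in $G$ with $k\geq(1-\varepsilon)\bg(G)$. It runs in time $f(H,\varepsilon)\cdot n^{c_H/\varepsilon}$, for some function $f$ and some constant $c_H$ depending only on $H$.
\end{theorem}

In contrast to branchwidth, the error cannot be removed even in the plane.

\begin{theorem}\label{hard}
Deciding, given a planar graph $G$ of maximum degree six and an integer $g$, whether $\bg(G)\geq g$ is \textsf{NP}-complete.
\end{theorem}

Since $\bg(G)$ is an integer bounded by $n$, Theorem~\ref{hard} also rules out a fully polynomial approximation scheme on every class containing the planar graphs, unless $\mathsf P=\mathsf{NP}$.

\subsection{Main combinatorial result}

The difficulty in finding a grid is its boundary: the rows and columns may end anywhere. We give up a thin strip along the boundary and use it to close the rows and the columns into cycles, arranged in $m$ nested bundles each. We call the result a \textsl{weave}. It can be pinned down by puncturing only $4m$ faces, so it has polynomially many homotopy types. For a given type, finding the cycles is an instance of 2-\textsc{Sat}. A solution may fold back on itself, but we show that it still contains a grid of almost the full order. This yields the following.

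\begin{theorem}\label{engine}
There is an algorithm that receives a connected $n$-vertex graph $G$, cellularly embedded in a surface of Euler genus $\gamma$, and integers $m\geq2$ and $t\geq 1$. It runs in time $f(m+\gamma)\cdot n^{\Ocal(m+\gamma)}$, for some function $f$. If $\bg(G)\geq 2(m+1)t+8\gamma+4$, then it outputs
\begin{itemize}
\item[(a)] a model of $\Gamma_{2mt-2}$, if $\gamma=0$, and
\item[(b)] a list of planar subgraphs of $G$, one of which has a $\Gamma_{2mt-2}$ minor, if $\gamma>0$.
\end{itemize}
\end{theorem}

Enumerating homotopy types and solving a feasibility problem for each is the method of Schrijver~\cite{Sch91,Sch94}. Closest to our use of it is his work on partially disjoint paths~\cite{Sch15}, where prescribed pairs of paths are allowed to meet. Here the permission depends on \textsl{where} two curves meet, so we impose it in the universal cover. Two crossing families of cycles were used by de Graaf and Schrijver~\cite{dGS94} to find toroidal grids.

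Section~\ref{sec2} derives Theorem~\ref{ptas} from Theorem~\ref{engine}, which is proved in Section~\ref{sec3}. Section~\ref{sec4} proves Theorem~\ref{hard}, and Section~\ref{sec5} lists open problems.

\section{Grids, decompositions, and algorithms}\label{sec2}

Graphs are finite and simple, except for their lifts to covering spaces. We write $[k]=\{1,\dots,k\}$ and $[a,b]=\{a,\dots,b\}$. A \emph{model} of $\Gamma_k$ consists of disjoint trees, the \emph{branch sets}, one for each vertex of $\Gamma_k$, together with one connecting edge for each edge of $\Gamma_k$. A \emph{row} or \emph{column} of a model is the tree formed by the corresponding branch sets and connecting edges. Keeping any $k'$ rows and any $k'$ columns gives a model of $\Gamma_{k'}$. A curve in a surface is \emph{normal} if it meets the embedded graph only in vertices. Its \emph{length} is the number of vertices on it.

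\subsection{Grids in discs}

Our first lemma is well known (cf.~\cite{RST94}). We include a proof because we need its constructive form.

\begin{lemma}\label{disc}
Let $G$ be drawn in a disc whose boundary is divided into four consecutive arcs $N,E,S,W$. Given $k\geq2$ disjoint $W$--$E$ paths and $k$ disjoint $N$--$S$ paths, a model of $\Gamma_k$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Call the paths horizontal and vertical, and let $H_1,\dots,H_k$ be the horizontal ones from north to south. Delete everything not on a path. Contract every edge used by both families, and every edge of one family that has an end not on the other family. If an edge of one family joins two vertices of a single path of the other, reroute that path along it. Repeat while possible. Then every vertex lies on both families, and each vertical edge joins some $H_i$ to $H_{i+1}$.

Suppose a vertical path contains a subpath $uvu'$ with $u,u'\in H_i$ and $v\in H_{i+1}$, and choose $i$ minimum. As $uu'$ is not an edge of $H_i$, some vertex $x$ of $H_i$ lies strictly between $u$ and $u'$. A vertical edge going south from $x$ would have to end at $v$, which already has two vertical edges. So the vertical path through $x$ leaves $x$ northwards in both directions. This is impossible for $i=1$ and contradicts the choice of $i$ otherwise. By symmetry, no path of either family turns back, so the graph is $\Gamma_k$.
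\end{proof}

Now let $G$ be drawn in a disc bounded by a cycle $Z$ of $G$. Label each edge of $Z$ by $N$, $E$, $S$, or $W$. The labels $N,S$ are \emph{opposite}, and so are $E,W$. The labeling is \emph{$k$-good} if every normal curve in the disc that joins ends of two edges with opposite labels has length at least $k$. The next lemma allows the labels to be mixed at the corners.

\begin{lemma}\label{corners}
Suppose that the labeling is $k$-good, where $k\geq 2$. Suppose also that $Z$ has edges $e_N,e_E,e_S,e_W$, in this cyclic order and with the indicated labels, such that every edge between two consecutive ones has the label of one of those two. Then a model of $\Gamma_k$ in $G$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Encode a label by two bits. The first distinguishes $\{N,E\}$ from $\{S,W\}$, and the second distinguishes $\{N,W\}$ from $\{S,E\}$. Two labels are opposite exactly when both bits differ.

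Call a normal curve, with a choice of an edge of $Z$ at each end, \emph{critical} if its length is less than $k$ and the two edges have different second bits. The two edges then have the same first bit. Two critical curves that meet have the same first bit as well. Otherwise we could exchange their halves at a common point and obtain two curves, each joining opposite labels, of total length less than $2k$.

Place a point just outside each edge of $Z$, and extend every critical curve to the points of its two edges. Outside the disc, join the points of the interval from $e_N$ to $e_E$ by an arc, and likewise those of the interval from $e_S$ to $e_W$. The first bit is constant on each component of the resulting drawing. Let $C$ be the component containing the first interval. Its points divide $Z$ into gaps. By planarity, the points of any other component lie in a single gap. Give the first bit of $\{S,W\}$ to the edges of the gap that contains the second interval, and the other first bit to all remaining edges. The two edges of a critical curve still agree in the first bit, so the labeling is still $k$-good. The first bit now divides $Z$ into two paths, and the four special edges keep their labels.

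The second bit has not changed, so it is constant from $e_W$ to $e_N$ and from $e_E$ to $e_S$. We can therefore repeat the argument with the two bits exchanged. Afterwards the labels divide $Z$ into four consecutive paths. By planarity, a vertex set separating two opposite paths contains all vertices of a normal curve that joins the other two. Menger's theorem thus provides the paths needed for Lemma~\ref{disc}. To find them, try all divisions of $Z$ into four paths.
\end{proof}

\subsection{From excluded minors to surfaces}

Let $(T,\beta)$ be a tree decomposition of $G$. Its \emph{adhesion} is the largest size of a set $\beta(x)\cap\beta(y)$ with $xy\in E(T)$. The \emph{torso} $G_x$ arises from $G[\beta(x)]$ by turning each of these sets at $x$ into a clique. A model is \emph{$X$-rooted} if every branch set meets $X$. We use three known results.

\begin{proposition}[\cite{RS03,DHK05,GKR13} and {\cite[Lemma 3.9]{TWb}}]\label{gmst}
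For every $H$ there are a constant $c$ and a polynomial-time algorithm that, given an $H$-minor-free graph, computes a tree decomposition $(T,\beta)$ of adhesion at most $c$. For each node $x$ it also computes a set $X_x\subseteq\beta(x)$ and an embedding of $G_x-X_x$ in a surface of Euler genus at most $c$, such that $G_x$ has no $X_x$-rooted model of $\Gamma_{c+1}$.
\end{proposition}

This is the algorithmic Graph Minor Structure Theorem, with $X_x$ the set of apices and vortex vertices. The last property is the lemma of Thilikos and Wiederrecht.

\begin{proposition}[Demaine, Fomin, Hajiaghayi, and Thilikos \cite{DFHT04}]\label{rooted}
If $U$ is a set of $\ell^4$ vertices in the central $(g-2\ell)\times(g-2\ell)$ subgrid of $\Gamma_g$, then $\Gamma_g$ has a $U$-rooted model of $\Gamma_\ell$.
\end{proposition}

\begin{proposition}[Wood and Linusson \cite{WL10}]\label{triangle}
Let three distinct vertices of a graph $B$ be its roots. Either $B$ has a $K_3$ model with one root in each branch set, or there is a vertex $v$ such that each component of $B-v$ contains at most one root.
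\end{proposition}

\begin{lemma}\label{reduce}
For every $H$ there are a constant $c'$ and a polynomial-time algorithm that, given an $H$-minor-free graph $G$, lists minors of $G$, with their models. Each has Euler genus at most $c'$, and one of them, $G^*$, satisfies $\bg(G^*)\geq\bg(G)-c'$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{gmst}. Fix a model of $\Gamma_g$, where $g=\bg(G)$. We may assume that $g$ is large in terms of $c$.

If a set $Y$ of fewer than $g$ vertices is deleted from $\Gamma_g$, one \emph{big} component contains all rows and columns that avoid $Y$. Every other component meets at most $|Y|$ rows and at most $|Y|$ columns. If $|Y|\leq3$, every other component also meets the boundary, so it lies in the three outer rings. For a set $S\subseteq V(G)$, let $Y$ consist of the vertices whose branch sets meet $S$. We call the part of the model given by the big component the \emph{bulk} of $S$. Orient each edge of $T$ towards the bulk of its adhesion set, and let $x$ be a sink. Then no component of $G-\beta(x)$ contains more than $c^2$ branch sets.

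\emph{Avoiding the modulator.} Start with $X=X_x$. While $G_x-X$ has a non-contractible triangle, add its vertices to $X$, cut the surface along it, and cap the holes. Each step lowers the Euler genus or splits a surface into two of positive Euler genus, so there are at most $2c$ steps.

An $X_x$-rooted model in $G$ restricts to one in the torso $G_x$. By Proposition~\ref{rooted}, fewer than $(c+1)^4$ branch sets outside the $c+1$ outer rings meet $X_x$. Hence, after discarding $\Ocal(c^4)$ rows and columns, the model avoids $X$. From now on we work with this smaller model. There is a component $J$ of $G_x-X$ such that the model lies in the subgraph $G_J$ induced by $V(J)$ and the components $C$ of $G-\beta(x)$ that have a neighbor in $J$. For each such $C$, the set $K_C=N(C)\setminus X$ is a clique of $J$.

\emph{Orienting the triangles.} Call a branch set \emph{inner} if it is not in the three outer rings. Choose vertices $z_1,\dots,z_7$ of $J$ in seven different inner branch sets. Each triangle $\Delta$ of $J$ divides the surface of $J$ into two open sides. The bulk of $V(\Delta)$ meets $J$ in exactly one side, which we call \emph{heavy}. The other side is \emph{light}. An inner branch set that avoids $\Delta$ lies in the bulk, so the heavy side contains at least four of the $z_i$. The algorithm tries all choices of $x$, $J$, and $z_1,\dots,z_7$, and so it knows the light sides.

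Two triangles do not cross, and some $z_i$ lies in both heavy sides. Hence two light sides are nested or disjoint. As all triangles are contractible, every clique of $J$ lies in a disc and has at most four vertices. A $4$-clique divides the surface into four regions. One of them contains a $z_i$ whose branch set avoids the clique, and that region is a heavy side. So every clique with at least three vertices lies in the closure of a light side.

\emph{Building $G^*$.} If $K_C$ lies in the closure of a maximal light side, assign $C$ to one such side. The \emph{lobe} of a maximal light side consists of its triangle, the vertices of $J$ in it, and the components assigned to it. The three vertices of the triangle are its roots, and we leave the edges between roots out of the lobe.

Apply Proposition~\ref{triangle} to each lobe. In the first case, replace the lobe by a triangle on its roots. In the second, replace it by the star that joins $v$ to every other root connected to $v$ in the lobe. Each unassigned component $C$ has $|K_C|\leq 2$. Replace it by an edge if $|K_C|=2$, and delete it otherwise. The result $G^*$ is a minor of $G_J$. It embeds in the surface obtained by replacing each maximal light side by a disc.

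No inner branch set is contained in a lobe minus its roots, or in an unassigned component, because it would then lie in the corresponding bulk. So every inner branch set keeps a vertex of $J$. The replacements preserve all connections and adjacencies between these branch sets. For a star this holds because every path between two roots in the lobe passes through $v$. Thus $\bg(G^*)\geq g-\Ocal(c^4)$.
\end{proof}

\subsection{The approximation scheme}

\noindent\textbf{Theorem~\ref{ptas}} (\textsl{restated}). For all $H$ and $\varepsilon$, a grid minor of order at least $(1-\varepsilon)\bg(G)$ in an $H$-minor-free graph $G$ can be found in time $f(H,\varepsilon)\cdot n^{c_H/\varepsilon}$.

\begin{proof}
Let $m=\lceil6/\varepsilon\rceil$. Choose $g_0=g_0(H,m)$ so large that, for all $g\geq g_0$ and $\gamma\leq c'$,
\[
g-c'\geq\Bigl(1-\frac2m\Bigr)g\qquad\text{and}\qquad 2m\Bigl\lfloor\frac{g-8\gamma-4}{2m+2}\Bigr\rfloor-2\geq\Bigl(1-\frac2m\Bigr)g .
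\]
In every graph that arises we first search for grid minors of order at most $g_0$, using the minor algorithm of Robertson and Seymour~\cite{RS95}. This settles the graphs with $\bg<g_0$ exactly. We treat components separately and embed them with Mohar's algorithm~\cite{Moh99}.

For a planar graph, run Theorem~\ref{engine}(a) for all $t\leq n$. This has ratio $1-2/m$. For a graph of Euler genus at most $c'$, run Theorem~\ref{engine}(b) for all $t\leq n$ and apply the planar algorithm to every listed subgraph. Finally, apply this to every minor listed by Lemma~\ref{reduce}. The ratio is at least $(1-2/m)^3\geq1-\varepsilon$.
\end{proof}

\section{Proof for Theorem~\ref{engine}}\label{sec3}

Let $G$ be cellularly embedded in $\Sigma$. We remove one point, a \emph{puncture}, from each of $p\geq3$ faces of $G$, and call the resulting surface $\Sigma^\circ$. Its universal cover is a plane containing the lift $\widetilde G$ of $G$. The lifts of the punctures are ideal points, called \emph{cusps}. For standard facts on curves, in particular the bigon criterion, see~\cite{Eps66,FM12}.

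\subsection{Patterns and their realizations}

A simple closed curve in $\Sigma^\circ$ is \emph{essential} if it is two-sided and bounds neither a disc with at most one puncture nor an unpunctured M\"obius band. A \emph{pattern} $\Pi$ consists of two finite families of essential curves, called \emph{horizontal} and \emph{vertical}, such that
\begin{itemize}
\item the curves within each family are pairwise disjoint,
\item no horizontal curve is homotopic to a vertical one, and
\item all intersections are crossings, and no two curves form an unpunctured bigon.
\end{itemize}
The lifts of the curves of $\Pi$ are its \emph{lines}. Two distinct lines cross exactly once if their ideal ends alternate, and are disjoint otherwise. No three lines cross pairwise. The two closed sides of a line are \emph{half-planes}.

A \emph{realization} of $\Pi$ assigns to each curve a homotopic cycle of $G$. To each line $\ell$ there corresponds the lift $\hat\ell$ of its cycle that has the same ends. We require that
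\begin{equation}\label{faithful}
\hat\ell\cap\hat\ell'=\emptyset\quad\text{whenever}\quad\ell\cap\ell'=\emptyset .
\end{equation}
We always name the cycles so that homotopic ones occur in the same order as their curves. Then disjoint half-planes of $\Pi$ correspond to disjoint half-planes of the realization. Condition~\eqref{faithful} is stronger than disjointness within each family. It lets a horizontal and a vertical cycle meet only at a place homotopic to one of their crossings in $\Pi$.

\paragraph{Enumerating curves.} Take a spanning tree of the dual graph, rooted at a punctured face, and a spanning tree of $G$ using none of the edges it crosses. Exactly $\gamma$ edges belong to neither. Following the dual tree, draw disjoint arcs from the root puncture to each other puncture, and from the root puncture to itself across each of these $\gamma$ edges. These $q=p-1+\gamma$ arcs cut $\Sigma^\circ$ into a disc, and each crosses every edge at most twice.

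A family of disjoint cycles of $G$ crosses the arcs at most $2q|E(G)|$ times. After removing bigons with the arcs, the family is determined up to isotopy by the number of its segments between each pair of sides of the disc. Only $\Ocal(q)$ of these numbers are non-zero. So we can list, in time $(qn)^{\Ocal(q)}$, a set of curve families that includes every family of disjoint essential cycles of $G$ up to isotopy. We call these families \emph{candidates}.

Lines and cusps are encoded by the eventually periodic sequences of arcs that they cross. From these sequences and the order of homotopic curves one decides in polynomial time whether two lines cross, whether two half-planes are disjoint, and whether a half-plane contains a cusp.

\begin{lemma}\label{twosat}
Given a pattern $\Pi$ whose two families are candidates, one can find a realization of $\Pi$, or decide that there is none, in time $(qn)^{\Ocal(q)}$.
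\end{lemma}

\begin{proof}
We first limit the possible positions of the faces. Let $\varphi$ be an unpunctured face. Join the root puncture to a point of $\varphi$ by one more arc along the dual tree. Fix a lift of this arc, going from a cusp $o_\varphi$ to a lift $\tilde\varphi$ of $\varphi$. Treat the point in $\varphi$ as an extra puncture and list the candidate curves for the enlarged system of arcs. For each of them, record the ends of every lift that crosses the lifted arc. Let $\Lambda_\varphi$ be the set of lines of $\Pi$ whose ends have been recorded. Its size is $(qn)^{\Ocal(q)}$.

If a lifted cycle of $G$ separates $\tilde\varphi$ from $o_\varphi$, it still does so after any isotopy fixing the extra puncture. Hence, in every realization, $\hat\ell$ separates $\tilde\varphi$ from $o_\varphi$ only if $\ell\in\Lambda_\varphi$.

For a face $\psi$ of $\widetilde G$ that is a translate of $\tilde\varphi$, define $o_\psi$ and $\Lambda_\psi$ by the same translation. If $\psi$ covers a punctured face, let $o_\psi$ be its cusp and let $\Lambda_\psi=\emptyset$. A \emph{placement} puts each face $\psi$ of $\widetilde G$ in one of the two half-planes of each line. It must commute with deck transformations and satisfy the following.
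\begin{itemize}
\item[P1.] For every line not in $\Lambda_\psi$, the face $\psi$ is put in the half-plane containing $o_\psi$.
\item[P2.] If $\psi$ and $\psi'$ share a vertex (possibly $\psi=\psi'$), and $A$ and $B$ are disjoint half-planes, then it is not the case that $\psi$ is put in $A$ and $\psi'$ in $B$.
\end{itemize}
Every realization defines a placement.

Placements are the solutions of a 2-\textsc{Sat} formula. There is one variable for each pair $(\varphi,\ell)$ with $\ell\in\Lambda_\varphi$, and each instance of P2 is a clause. It suffices to impose P2 at one lift of each vertex of $G$. Most instances follow from P1. Indeed, if P1 allows both $\psi$ in $A$ and $\psi'$ in $B$, then the line of $A$ belongs to $\Lambda_\psi$, or separates $o_\psi$ from $o_{\psi'}$, or separates $o_\psi$ from a line of $\Lambda_{\psi'}$. Lines of the last two kinds are found by following a connecting path of polynomial length. The same holds for $B$. So the formula has size $(qn)^{\Ocal(q)}$, and we can construct and solve it.

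It remains to turn a placement into a realization. For a line $\ell$, let $F_\ell$ be the subgraph of $\widetilde G$ formed by the edges whose two faces are put on different sides of $\ell$. All its degrees are even. If $\ell$ and $\ell'$ are disjoint, then they bound disjoint half-planes $A$ and $B$. Every vertex of $F_\ell$ is incident with a face put in $A$, and every vertex of $F_{\ell'}$ with a face put in $B$. By P2, the graphs $F_\ell$ and $F_{\ell'}$ are vertex-disjoint.

The quotient of the plane by the stabilizer of $\ell$ is an annulus. By P1, the placement agrees with the actual sides of $\ell$ on all but finitely many faces of this annulus. So the image of $F_\ell$ is a finite even graph separating the two ends of the annulus, and it contains a cycle that goes around once. Choose such a cycle for one line over each curve of $\Pi$. Distinct lifts of a curve are disjoint, so this cycle projects to a cycle of $G$. The cycles obtained satisfy~\eqref{faithful}.
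\end{proof}

\subsection{From grids to weaves}

Let $h=2mt$, and consider the plane grid with vertex set $[1-t,h+t]^2$, which has order $2(m+1)t$. For $a\in[m]$ and $r\in[t]$, take the rectangle whose sides lie in
\[
\text{rows }(2a-1)t+1-r\text{ and }(2a-1)t+r,\qquad\text{and columns }1-r\text{ and }h+r .
\]
These $mt$ disjoint rectangles are the horizontal curves. Their transposes are the vertical curves. The two families form the \emph{weave}.

They meet exactly in the points of the \emph{central square} $[h]^2$, and they cross at each of these points. Exactly $4m$ faces of the weave have two corners, namely the two ends of each innermost rectangle. We call them \emph{tips}. Every other face has at least four corners, and each side of each curve contains at least two tips. The \emph{standard pattern} is the weave on the sphere with one puncture in each tip.

A pattern in $\Sigma^\circ$ is a \emph{woven pattern} if a regular neighborhood of its union is homeomorphic to that of the plane weave, by a map respecting the curves, and every face adjacent to the boundary of a tip is punctured.

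\begin{lemma}\label{toweave}
If $\bg(G)\geq2(m+1)t+8\gamma+4$, then, for some choice of at most $4m$ punctured faces, $G$ realizes a woven pattern. If $\gamma=0$, this is the standard pattern.
\end{lemma}

\begin{proof}
Contract a grid model to a grid embedded in $\Sigma$. We first flatten it, by an argument similar to one of Thomassen~\cite{Tho97}. Call a $4$-cycle \emph{bad} if it is not a facial walk. The \emph{box} of a $4$-cycle that avoids the boundary is the $(4\times4)$-subgrid centered on it. A box is a subdivision of a $3$-connected planar graph. By Whitney's theorem, if the neighborhood of a box is planar, then its central $4$-cycle is not bad.

Hence at most $\gamma$ bad cycles have pairwise disjoint boxes. Take a maximal such family. For each member, discard the eight rows and eight columns nearest to it. Discard also the two outer rings. No vertex on a remaining row or column lies on a bad cycle. So the remaining grid, of order at least $2(m+1)t$, has the same neighborhood as in the plane.

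The rectangles of the weave in this grid give cycles of $G$. Two of them meet only inside a branch set where the rectangles cross. Perturb them to curves that cross once in each such branch set. For each tip, puncture a face of $G$ lying in the adjacent face of these curves. If this gives fewer than three punctures, which cannot happen for $\gamma=0$, add arbitrary ones.

The curves are essential, since each side of a separating curve contains a puncture, and contains two if it is a disc. An innermost unpunctured bigon would be a face with two corners, but all such faces are punctured. So the curves form a woven pattern. Lifts of the cycles meet only where the corresponding lines cross, which is~\eqref{faithful}.
\end{proof}

\subsection{From weaves to grids}

\begin{lemma}\label{togrid}
Given a realization of the standard pattern in a plane graph $G$, a model of $\Gamma_{h-2}$ in $G$ can be found in polynomial time.
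\end{lemma}

\begin{proof}
The central square contains no puncture, so it lifts homeomorphically. Fix a lift, and let $H_1,\dots,H_h$ and $V_1,\dots,V_h$ be the lines through its rows and columns. As two lines cross at most once, these lines are distinct, and $H_i$ separates $H_{i-1}$ from $H_{i+1}$. The same holds for the $V_j$. The interior of the lifted square is the intersection of four open half-planes, bounded by $H_1,H_h,V_1,V_h$. Let $R$ be the intersection of the corresponding open half-planes of the realization.

\begin{claim}
The set $R$ projects injectively to $\Sigma^\circ$.
\end{claim}

\begin{proof}[Proof of Claim]
Consider the square complex dual to the arrangement of all lines. It is simply connected. Since no two lines cross twice and no three cross pairwise, its links have no cycle of length less than four. So it is $\mathrm{CAT}(0)$, and its half-spaces have the Helly property: finitely many that meet pairwise have a common vertex~\cite{Che00}.

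The open lifted square is disjoint from each of its other translates. Thus two of the eight open half-planes defining the square and a given translate are disjoint. Their lines are equal or disjoint. By~\eqref{faithful}, the corresponding open half-planes of the realization are disjoint too. So $R$ is disjoint from each of its other translates.
\end{proof}

Let $N$ and $S$ be the disjoint closed half-planes bounded by $\hat H_2$ and $\hat H_{h-1}$, respectively. Let $W$ and $E$ be the disjoint closed half-planes bounded by $\hat V_2$ and $\hat V_{h-1}$. The lines $\hat V_2$ and $\hat V_{h-1}$ meet the open strip between $N$ and $S$ in finitely many arcs. An arc is a \emph{rung} if it joins $N$ to $S$, and a \emph{bump} otherwise.

The rungs divide the strip into a sequence of pieces. From each piece remove the discs cut off by bumps, and call the rest its \emph{core}. The first core lies in $W$ and the last in $E$. Let $D$ be the core following the last one that lies in $W$. It is disjoint from $W$. It is also disjoint from $E$, because it is adjacent to a rung of $\hat V_2$. Its other rung belongs to $\hat V_{h-1}$, since otherwise the next core would lie in $W$.

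The boundary of $D$ is a cycle $Z$. It consists of the two rungs, a northern path, and a southern path. The closure of $D$ lies in $R$, so it projects to a disc embedded in $\Sigma^\circ$. Label each edge of $Z$ by one of $N,E,S,W$ on whose boundary it lies. The labeling is $(h-2)$-good, since a normal curve joining opposite labels meets all of $\hat H_2,\dots,\hat H_{h-1}$ or all of $\hat V_2,\dots,\hat V_{h-1}$.

Choose $e_W$ and $e_E$ on the two rungs. The northern path has labels $N$, $W$, and $E$ only. The sets $W$ and $E$ are connected, disjoint, and avoid $D$, so their labels do not alternate around $Z$. Hence, on the way from $e_W$ to $e_E$ along the northern path, every label $W$ precedes every label $E$. These two labels are never consecutive, so between them lies an edge $e_N$ labeled $N$. Choose $e_S$ on the southern path in the same way. Now Lemma~\ref{corners} applies.

The construction is effective. Each lifted cycle follows the periodic sequence of its line, with deviations of polynomial length. Thus the four lifted cycles meet within polynomially many periods of the square, and $Z$ can be traced in polynomial time.
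\end{proof}

\begin{lemma}\label{planarize}
The union $U$ of the cycles of any realization of a woven pattern $\Pi$ is planar, and $\bg(U)\geq h-2$.
\end{lemma}

\begin{proof}
Let $M$ be a regular neighborhood of $\Pi$, together with those faces of $\Pi$ that are unpunctured discs. This is a planar surface. No component of its complement is a disc, so $\pi_1(M)$ injects into $\pi_1(\Sigma^\circ)$. The corresponding cover $\Sigma'$ is homeomorphic to the interior of $M$.

The lines in one component of the preimage of $M$ form a connected set that no other line meets, and the stabilizer of this set is $\pi_1(M)$. By~\eqref{faithful}, and because lines with alternating ends must meet, the same is true of the corresponding lifted cycles. Therefore $U$ lifts homeomorphically to $\Sigma'$, where it realizes $\Pi$. In particular, $U$ is planar.

Fill in every hole of $\Sigma'$ except those of the $4m$ tips. This turns $\Pi$ into the standard pattern. Condition~\eqref{faithful} says that every point where a horizontal and a vertical cycle meet can be moved to a crossing of their curves, by homotopies of the two cycles to these curves. This remains true when holes are filled. So $U$ realizes the standard pattern, and Lemma~\ref{togrid} applies.
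\end{proof}

\begin{proof}[Proof of Theorem~\ref{engine}]
Try every set of at least three and at most $4m$ faces as the punctured faces, and every pair of candidate families. Remove the bigons between the two families, and discard the pair unless the result is a woven pattern. If $\gamma=0$, keep only the standard pattern. Apply Lemma~\ref{twosat} to each remaining pattern. By Lemma~\ref{toweave}, one of them has a realization. If $\gamma=0$, apply Lemma~\ref{togrid} to it. Otherwise output the union of its cycles, which has the required properties by Lemma~\ref{planarize}. As $q=\Ocal(m+\gamma)$, the running time is as stated.
\end{proof}

\section{Proof for Theorem~\ref{hard}}\label{sec4}

Membership in \textsf{NP} is clear. We reduce from \textsc{Planar Monotone Rectilinear 3-Sat}, which de Berg and Khosravi~\cite{dBK12} proved \textsf{NP}-complete. In this problem the variables are disjoint intervals on a horizontal line. Each clause has at most three literals, either all positive or all negative. A clause is drawn as a horizontal segment, above the line if it is positive and below it otherwise, and is joined to its variables by vertical segments. The drawing has no crossings.

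We build a grid with a thin band across its middle, and glue the two sides of the band to each other. The first and the last column of a grid minor then compete for the glued vertices, and this competition carries the truth values.

\subsection{The construction}

List the clauses $C_1,\dots,C_c$ from top to bottom, so that the positive ones come first. We may assume $c\geq2$. If $C_\ell$ is positive, a variable is \emph{active in layer $\ell$} when it occurs in one of $C_1,\dots,C_\ell$. If $C_\ell$ is negative, it is active in layer $\ell$ when it occurs in one of $C_\ell,\dots,C_c$. Add a leftmost variable $x_0$ that occurs in no clause and is active in every layer.

The layers in which a variable is active form an interval. Moreover, the variables of $C_\ell$ are consecutive among those active in layer $\ell$. Indeed, any other variable lying between two of them occurs, on that side of the line, only in clauses nested inside $C_\ell$.

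Let $s$ be the number of pairs $(\ell,x)$ with $x$ active in layer $\ell$, and let $g=10^6s$. Stack $g-c$ paths, called \emph{levels}, each with vertices $w_1,\dots,w_g$. The \emph{gap} between two consecutive levels is of one of two kinds.
\begin{itemize}
\item A \emph{plain} gap has $g$ edges, joining the two copies of each $w_j$.
\item A \emph{switch} has new vertices $u_0,\dots,u_g$. In both levels, $w_j$ is joined to $u_{j-1}$ and $u_j$. The face bounded by $u_{j-1}$, $u_j$, and the two copies of $w_j$ is the \emph{$j$th diamond}.
\end{itemize}
There is one switch for each pair $(\ell,x)$, in lexicographic order from top to bottom. The switches in layer $\ell$ of the variables of $C_\ell$ occupy consecutive gaps and form the \emph{gadget} of $C_\ell$. Any other two successive switches are separated by one plain gap. This \emph{band} is placed in the middle of the stack, and all other gaps are plain.

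In the first switch of each gadget add the path $u_1\cdots u_g$ if the clause is positive, and the path $u_0\cdots u_{g-1}$ if it is negative. We call it the \emph{extra path} of the clause. The plane graph built so far is the \emph{strip}.

Finally, whenever $x$ is active in layers $\ell$ and $\ell+1$, identify the vertex $u_g$ of switch $(\ell,x)$ with the vertex $u_0$ of switch $(\ell+1,x)$. These identifications preserve the order from top to bottom. So the resulting graph $G$ is drawn on a cylinder and is planar. It has maximum degree six and at most $g^2+sg$ vertices.

\begin{lemma}\label{yes}
If the formula is satisfiable, then $\bg(G)\geq g$.
\end{lemma}

\begin{proof}
Fix a satisfying assignment, giving $x_0$ any value. Let the $j$th vertical path pass through $w_j$ in every level. In a switch of $x$, it passes through $u_j$ if $x$ is true and through $u_{j-1}$ if $x$ is false. A glued vertex is used by exactly one of the first and the last path, so the $g$ paths are disjoint.

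The levels and the extra paths are $g$ horizontal paths, and it remains to make them all reach both outer vertical paths. Consider a negative clause, the positive case being its mirror image. Its extra path meets the first vertical path, in $u_0$ or $u_1$. Number the switches of its gadget from $1$, and let $\rho_a$ be the level just below switch $a$. Let switch $i$ belong to a false variable, so that its vertex $u_{g-1}$ lies on the last vertical path.

If $i=1$, there is nothing to do. Otherwise extend the extra path from $u_{g-1}$ to the vertex $w_g$ of $\rho_1$. For $1\leq a<i$, let the path along $\rho_a$ leave it at $w_{g-1}$ and go to the vertex $u_{g-1}$ of switch $a+1$. If $a+1<i$, let it continue to the vertex $w_g$ of $\rho_{a+1}$. The horizontal paths remain disjoint. Truncate them at the outer vertical paths and apply Lemma~\ref{disc} to the disc between those two paths.
\end{proof}

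\subsection{Rigidity}

Suppose now that $G$ has a model of $\Gamma_g$. Its branch sets have at most $sg$ edges in total. Call a plain gap outside the band \emph{quiet} if at most $g/1000$ of its edges lie in branch sets. Among any $g/200$ such gaps, one is quiet. Each of these gaps is an edge cut of $G$, and it \emph{splits} a row or column of the model that has vertices on both sides.

An edge lies in two of the rows and columns if it is in a branch set, and in at most one otherwise. So a quiet gap splits at most $1.001g$ rows and columns in total. Note also that a side of a gap with $\alpha g$ levels meets at least $\alpha g^2-sg$ branch sets.

Choose a quiet gap $A$ with between $0.265g$ and $0.27g$ levels above it, and a quiet gap $B$ with between $0.235g$ and $0.24g$ levels above it. Choose $A'$ and $B'$ in the same way from below.

\begin{lemma}\label{columns}
After applying a symmetry of $\Gamma_g$, the following holds. The $j$th column contains a path $P_j$ that meets all its branch sets and uses the $j$th edges of $B$ and of $B'$. The column contains no other edge of $B$ or $B'$.
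\end{lemma}

\begin{proof}
Suppose that $A$ leaves some row and some column unsplit. Then all unsplit rows and columns lie on the same side. Every branch set meeting the other side is in a split row and a split column, so there are at most $(1.001g/2)^2<0.26g^2$ of them. This is too few. After transposing, we may assume that $A$ splits all columns, and thus at most $g/1000$ rows. At least $0.26g$ rows then lie entirely above $A$, and some row lies entirely below it.

A column not split by $B$ has at least $0.26g$ branch sets between $B$ and $A$, where there are at most $0.035g^2$ vertices. So there are at most $0.14g$ such columns, and $B$ splits at most $0.141g$ rows. At least $0.234g$ rows meet the side above $B$, so one of them lies entirely above $B$. Therefore $B$ splits all columns, and at most $g/1000$ rows. At most $0.24g$ rows lie above $B$, so some row lies entirely between $B$ and $A$.

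The gap $A'$ does not split all rows, so it splits all columns, and the same conclusions hold for $A'$ and $B'$. Each column thus contains exactly one edge of $B$ and one of $B'$. Take in each column a path from its first branch set to its last. It meets a row above $B$ and a row below $B'$, so it uses both edges.

Between $B$ and the band, these $g$ paths use all vertices of every level, so they run straight down. The row between $B$ and $A$ shows that consecutive columns occupy neighboring positions. After a reflection, the $j$th column therefore uses the $j$th edge of $B$. Likewise, at $B'$ the columns occur in this order or in its reverse. Disjoint paths across an annulus preserve their cyclic order, so the order is the same.
\end{proof}

Let $Q_j$ be the part of $P_j$ in the annulus between $B$ and $B'$.

\begin{lemma}\label{seam}
Each $Q_j$ is a path of the strip, and it meets each level between $B$ and $B'$ exactly in $w_j$.
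\end{lemma}

\begin{proof}
Let $r\leq s$ be the number of glued vertices. The \emph{seam} is the normal curve that runs down the annulus where the two sides of the strip meet. It passes through faces $\Phi_0,\dots,\Phi_r$, separated by the glued vertices.

Count the crossings of a normal curve with the paths $Q_j$ with signs, positively from left to right. A closed curve going once around the annulus has count $g$. Let $\theta_i$ be the count of the seam from $\Phi_0$ to $\Phi_i$. Both ends of the seam lie between $Q_g$ and $Q_1$, so $g$ divides $\theta_r$. As $|\theta_r|\leq r<g$, we have $\theta_0=\theta_r=0$.

Consider a level whose left end is on $\Phi_a$ and whose right end is on $\Phi_b$. Going along the level and back along the seam, we go around once. The level has only $g$ vertices, and so
\begin{equation}\label{theta}
\theta_b\leq\theta_a,\quad\text{with equality only if the count along the level is }g .
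\end{equation}
For $i<r$, the $(i+1)$st glued vertex on the right side of the strip lies no lower than the $i$th on the left side. This is because $x_0$ comes first in every layer. Hence $a<b$, unless $a=b\in\{0,r\}$.

For $0<i<r$, the face $\Phi_i$ is at the right end of some level and at the left end of some level. Induction with~\eqref{theta}, from both ends, gives $\theta_r\leq\theta_i\leq\theta_0$. So every $\theta_i$ is zero, and no $Q_j$ crosses the seam. Equality holds in~\eqref{theta} for every level, so its vertices lie on $Q_1,\dots,Q_g$, in this order.
\end{proof}

\begin{lemma}\label{no}
If $\bg(G)\geq g$, then the formula is satisfiable.
\end{lemma}

\begin{proof}
By Lemma~\ref{seam}, in every switch $Q_j$ contains $u_{j-1}$ or $u_j$. If $Q_1$ avoids $u_0$, it follows successively that $Q_j$ contains $u_j$ for all $j$. Then $Q_g$ contains $u_g$, so $Q_1$ avoids $u_0$ in the next switch of the same variable, and so on.

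Declare $x$ true if $Q_1$ avoids $u_0$ in a switch of $x$ in the layer of some positive clause. Suppose that a clause is not satisfied. If it is positive, $Q_1$ contains $u_0$ in every switch of its gadget. If it is negative, $Q_g$ contains $u_g$ in every switch of its gadget. The two cases are mirror images, and we treat the second.

Draw a normal curve $K$ from the top to the bottom of the strip, with one vertex in each level, as follows.
\begin{itemize}
\item In the gadget of the unsatisfied clause, $K$ passes through the vertices $w_g$ and the $g$th diamonds. The extra path does not divide these diamonds.
\item In the rest of the band, $K$ passes through the vertices $w_{g-1}$ and the $(g-1)$st diamonds. It crosses each other extra path at $u_{g-2}$.
\item On leaving the band, upwards or downwards, $K$ moves one position to the left in each of $g/4$ levels and then goes straight.
\end{itemize}
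The length of $K$ is $(g-c)+(c-1)=g-1$. No vertex of $Q_g$ is strictly to the left of $K$, and no vertex of $Q_1$ is strictly to its right. At $B$ and at $B'$, at least $g/4$ edges lie on each side of $K$.

Each row of the model contains a path from $P_1$ to $P_g$ that visits the columns in order and is internally disjoint from $P_1\cup P_g$. It meets the second column, and it can cross $B$ and $B'$ only along edges of the $P_j$. So within the annulus it stays between $Q_1$ and $Q_g$, and it is a path of the strip. These $g$ paths are disjoint, so one of them, $L$, avoids $K$.

Suppose that $L$ lies to the left of $K$; the other case is symmetric. Its end on $P_g$ is not on $Q_g$, so it lies beyond $B$ or $B'$, say above $B$. Consider the last maximal segment of $L$ above $B$. It begins at the start of $L$ or at an edge of $B$ to the left of $K$. Hence it meets every column whose edge in $B$ is to the right of $K$. The part of such a column above $B$ is connected and has vertices on both sides of $K$, so it meets $K$. There are at least $g/4$ such columns, but $K$ has at most $0.24g$ vertices above $B$. This is a contradiction.
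\end{proof}

The construction takes polynomial time, so Lemmas~\ref{yes} and~\ref{no} prove Theorem~\ref{hard}.

\section{Conclusion}\label{sec5}

We have shown that the biggest grid number is \textsf{NP}-hard to compute on planar graphs (Theorem~\ref{hard}), and that it has an approximation scheme on every proper minor-closed class (Theorem~\ref{ptas}). Both results come from the boundary of the grid. The scheme sacrifices a strip along it to remove the free ends of the rows and columns, and the reduction encodes a formula in the position of the two outer columns.

The exponent of our running time grows with $1/\varepsilon$, because we enumerate the punctures and the homotopy types. We do not know whether there is an efficient approximation scheme, as there is for branchwidth on the classes studied in~\cite{TWa}. A second question concerns additive errors. The passage from excluded minors to surfaces loses only an additive constant, while the weave loses a constant fraction. Our reduction has a gap of one, and we expect that the gap can be enlarged.

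\begin{conjecture}
Unless $\mathsf P=\mathsf{NP}$, no polynomial-time algorithm approximates $\bg$ on planar graphs within an additive constant.
\end{conjecture}

A natural first step would be to replace each glued vertex in Section~\ref{sec4} by many parallel ones, and to prove a version of Lemma~\ref{seam} that tolerates a few missing columns.

\end{document}
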